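\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\F}{\mathbb{F}_p}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem{claim1}{Claim}

\title{Nilpotency in small compact rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Jacobson radical of every small compact $G$-ring is nilpotent, which answers a question of Dobrowolski and Krupi\'nski. The same holds for every ring with a small first order theory. Nilpotency is the best possible conclusion: for each $c$, we construct a small profinite nilpotent ring in which $I^c\neq 0$ for all open subrings $I$. These examples also refute Newelski's conjecture that small profinite groups have open abelian subgroups.
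\end{abstract}

\section{Introduction}

A ring is \emph{profinite} if it is an inverse limit of finite rings, and \emph{weakly locally finite} if each of its elements generates a finite subring. We are interested in profinite rings with many automorphisms, in the following sense (see \cite{Kr1}).

\begin{definition}
A compact $G$-ring consists of a compact Hausdorff ring $R$ and a continuous action of a Polish group $G$ on $R$ by automorphisms. It is small if, for each $n<\omega$, the set $R^{\times n}$ of $n$-tuples splits into countably many $G$-orbits.
\end{definition}

Small compact $G$-rings are profinite and locally finite. Dobrowolski and Krupi\'nski \cite{DK} described the quotient of a weakly locally finite profinite ring $R$ by its Jacobson radical $J(R)$, and proved that $J(R)$ is nil of finite nilexponent. (For earlier work on compact nil rings, see Ursul \cite{Ur}.) In this generality $J(R)$ may fail to be nilpotent \cite[Example 3.7]{DK}, and they asked whether it is nilpotent for small compact $G$-rings \cite[Question 1.8]{DK}. Our first main result gives a positive answer, under an assumption much weaker than smallness.

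\begin{theorem}\label{thm1}
Let $R$ be a profinite ring which is weakly locally finite or nil. If the group of all ring automorphisms of $R$ has fewer than $2^{\aleph_0}$ orbits on $R^{\times 5}$, then $J(R)$ is nilpotent. In particular, every small compact $G$-ring has nilpotent Jacobson radical.
\end{theorem}

The orbits found in the proof are separated by first order formulas, so the argument has a purely model-theoretic counterpart.

\begin{theorem}\label{thm2}
If the theory of a ring $R$ has fewer than $2^{\aleph_0}$ complete $5$-types over $\emptyset$, then $J(R)$ is nilpotent.
\end{theorem}

Milliet showed that the radical of a ring with a small theory is locally nilpotent, and asked whether it is nilpotent \cite[Remark 5.12]{Mi}. Theorem \ref{thm2} answers this question. The closest earlier result is Cherlin's theorem that $\omega$-categorical nil rings are nilpotent \cite{Ch1,Ch2}. As recalled in \cite{dE}, his proof works for nil rings of finite nilexponent with finitely many orbits on $6$-tuples. For a nilpotency theorem under the different hypothesis of NIP, see \cite{dDT}.

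A particularly well studied case is that of \emph{small profinite rings} [groups], in the sense of Newelski \cite{Ne}. Here one fixes a presentation of the ring [group] as the limit of a countable inverse system of finite rings [groups]. One then requires that some closed group of automorphisms respecting this system has countably many orbits on $n$-tuples for each $n$. The first two conjectures below are due to Krupi\'nski and Wagner \cite{KW}. The third goes back to \cite{Ne} and has been the central problem of the subject.

\begin{conjecture}\label{nilpotent}
If $R$ is a small profinite ring, then $J(R)$ is nilpotent.
\end{conjecture}

\begin{conjecture}\label{null}
Every small profinite ring contains an open ideal $I$ with $I^2=0$.
\end{conjecture}

\begin{conjecture}\label{abelian}
Every small profinite group contains an open abelian subgroup.
\end{conjecture}

Each of these conjectures implies the preceding one (see \cite{Kr2,DK}). Theorem \ref{thm1} proves Conjecture \ref{nilpotent}. Our last main result refutes the other two. It also shows that they remain false when $I^2=0$, or commutativity, is replaced by any fixed bound on the nilpotency class.

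\begin{theorem}\label{thm3}
Let $p$ be a prime and $c\geq 1$.
\begin{enumerate}
\item There is a small profinite ring $R$ of characteristic $p$ such that $R^{c+1}=0$, but $I^c\neq 0$ for every open subring $I$ of $R$.
\item There is a small profinite pro-$p$ group all of whose open subgroups are nilpotent of class exactly $c$. If $p>c$, it can be chosen of exponent $p$.
\end{enumerate}
\end{theorem}

The idea of coding tuples in a non-nilpotent nil ring by shorter tuples comes from Cherlin's work. To get continuum many types, we need a coding which can be iterated indefinitely. We show that a $5$-tuple can store one bit together with a $5$-tuple from a quotient ring, to which the same procedure applies again. The rings in Theorem \ref{thm3} are limits of split square-zero extensions. These are chosen to have so many derivations that every finite tuple can be moved into a finite stage of the construction.

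\section{Preliminaries}\label{prel}

Rings are associative, and need not be commutative or unital. Ideals are two-sided. For a ring $S$, we write $S^1$ for $S$ with a unit adjoined, and $S^n$ for the additive span of the products of $n$ elements of $S$. The ring is \emph{nilpotent} if $S^n=0$ for some $n$. It is \emph{nil of finite nilexponent} if it satisfies the identity $x^n=0$ for some $n$, and the least such $n$ is its \emph{nilexponent}. Types are complete types over $\emptyset$ in the language of rings.

The ideal $J(R)$ is defined in $R$ by the formula $\forall y\exists z\,(yx+z+zyx=0)$. Hence, tuples having different types in the ring $J(R)$ have different types in $R$, and lie in different orbits under the automorphisms of $R$. If $R$ is nil, then $J(R)=R$. Since the elements of $1+J(R)$ are invertible in $R^1$, we have the following.

\begin{remark}\label{cancel}
If $x\in J(R)$, $a\in R$, and $a+xa=0$ or $a+ax=0$, then $a=0$.
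\end{remark}

The next fact collects Fact 2.6, Remark 2.4, Theorem 1.4 and Corollary 3.3 of \cite{DK}.

\begin{fact}\label{DK}
\begin{enumerate}
\item Small compact $G$-rings are locally finite and profinite.
\item If $R$ is a weakly locally finite profinite ring, then $J(R)$ is closed and nil.
\item Nil profinite rings have finite nilexponent.
\item A small compact $G$-ring with zero radical is a product of countably many complete matrix rings over finite fields, of bounded cardinality.
\end{enumerate}
\end{fact}

We will use Theorems 3.1 and 3.5 of \cite{KW}, stated below, only in corollaries.

\begin{fact}\label{KW}
\begin{enumerate}
\item If $R$ is a small profinite ring, then $J(R)$ is open.
\item If Conjecture \ref{nilpotent} holds for commutative rings, then every soluble small profinite group has an open nilpotent subgroup.
\end{enumerate}
\end{fact}

Finally, we need two known consequences of the identity $x^n=0$. The computation proving the second one appears in the proof of \cite[Theorem 1.4]{DK}.

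\begin{remark}\label{identities}
Let $S$ be a ring satisfying the identity $x^n=0$, where $n\geq 2$.
\begin{enumerate}
\item $\sum_{\sigma\in Sym(n)}z_{\sigma(1)}\cdots z_{\sigma(n)}=0$ for all $z_1,\dots,z_n\in S$.
\item $x^{n-1}S^1x^{n-1}=0$ for all $x\in S$.
\end{enumerate}
\end{remark}
{\em Proof.} (1) By inclusion-exclusion, the left-hand side is equal to
$$\sum_{X\subseteq\{1,\dots,n\}}(-1)^{n-|X|}\Big(\sum_{i\in X}z_i\Big)^n.$$
(2) As $x^{2n-2}=0$, it suffices to show that $w:=x^{n-1}yx^{n-1}$ vanishes for $y\in S$. Put $u=yx^{n-1}$. Then $ux=0$, $x^{n-1}u=w$ and $u^2=yw$, so
$$0=(x+u)^n=\sum_{i=1}^n x^{n-i}u^i=w+\Big(\sum_{i=2}^n x^{n-i}u^{i-2}y\Big)w.$$
Now apply Remark \ref{cancel}. \hfill $\square$

\section{Main Results}

We first prove Theorems \ref{thm1} and \ref{thm2}. The construction for Theorem \ref{thm3}, which begins with Definition \ref{tower}, is independent of these proofs.

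Call a ring $S$ \emph{faithful} if $S\neq 0$ and $aS\neq 0$ for every non-zero $a\in S$. For $a\in S$, consider the ideal
$$a^\perp=\{y\in S: aS^1y=0\}.$$

\begin{remark}\label{perp}
If $S$ is faithful and $0\neq a\in S$, then $S/a^\perp$ is faithful.
\end{remark}
{\em Proof.} We have $a^\perp\neq S$, because $aS\neq 0$. If $yS\subseteq a^\perp$, then $(asy)S=0$ for every $s\in S^1$. So $asy=0$ for every $s\in S^1$, that is, $y\in a^\perp$. \hfill $\square$\\

The following lemma is the key step. It says that the single element $u_0v_0+u_1v_1$ determines both $v_0$ and $v_1$ in a suitable faithful quotient.

\begin{lemma}\label{pairing}
Let $S$ be a faithful nil ring of finite nilexponent. Then there are $u_0,u_1\in S$ and an ideal $I$ such that $S/I$ is faithful and, for all $v_0,v_1\in S$,
$$u_0v_0+u_1v_1=0\ \Longrightarrow\ v_0,v_1\in I.$$
\end{lemma}
{\em Proof.} If the conclusion holds for a faithful quotient of $S$, then it holds for $S$: lift $u_0,u_1$ and take the preimage of $I$. Passing to a faithful quotient of the least possible nilexponent, we can therefore assume that all faithful quotients of $S$ have the same nilexponent $n$ as $S$. Since $S\neq 0$, we have $n\geq 2$. Put
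$$X=\{b\in S: bS^1b=0\}.$$
This set is closed under left and right multiplication by elements of $S^1$.

\begin{claim}\label{cl1}
For every non-zero $a\in S$ there is $b\in X$ with $ab\neq 0$.
\end{claim}
{\em Proof of Claim \ref{cl1}.} By Remark \ref{perp}, the nilexponent of $S/a^\perp$ is $n$. So $asx^{n-1}\neq 0$ for some $x\in S$ and $s\in S^1$. By Remark \ref{identities}(2), $b:=sx^{n-1}$ belongs to $X$. \hfill $\square$\\

Suppose from now on that the conclusion of the lemma fails for $S$.

\begin{claim}\label{cl2}
There are $b_l\in X$, $y_l\in S$ and $\varepsilon_l\in\{0,1\}$, for $l\geq 1$, such that:
\begin{enumerate}
\item[(a)] $w_l:=b_1y_1b_2y_2\cdots b_ly_l\neq 0$ for every $l$;
\item[(b)] if $j<l$ and $\varepsilon_j=\varepsilon_l$, then $b_jy_l\in\sum_{i<l,\ i\neq j}b_iS$.
\end{enumerate}
\end{claim}
{\em Proof of Claim \ref{cl2}.} Put $w_0=1\in S^1$, and suppose that the choices have been made for all indices smaller than $l$. By Claim \ref{cl1}, there is $b\in X$ with $a:=w_{l-1}b\neq 0$. For $\varepsilon=0,1$, let
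$$u_\varepsilon=\sum_{i<l,\ \varepsilon_i=\varepsilon}b_i,$$
where an empty sum is $0$. The ring $S/a^\perp$ is faithful, and by our supposition $u_0,u_1,a^\perp$ do not satisfy the implication in the lemma. So there are $v_0,v_1\in S$, $\varepsilon\in\{0,1\}$ and $s\in S^1$ with
$$u_0v_0+u_1v_1=0\quad\mbox{and}\quad asv_\varepsilon\neq 0.$$
Put $b_l=bs$, $y_l=v_\varepsilon$ and $\varepsilon_l=\varepsilon$. Then $w_l=asv_\varepsilon\neq 0$. The displayed equation reads $\sum_{i<l}b_iv_{\varepsilon_i}=0$, which gives (b). \hfill $\square$\\

We finish with a rearrangement, modelled on the classical argument that bounds chains of annihilators in prime PI rings (cf.\ \cite{Po}). Let $t=2n-1$, and choose $l_1<\dots<l_n\leq t$ with $\varepsilon_{l_1}=\dots=\varepsilon_{l_n}$. Cut the word $b_1y_1\cdots b_ty_t$ immediately before each of the letters $y_{l_1},\dots,y_{l_n}$. This gives
$$w_t=z_0z_1\cdots z_n,$$
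where, for $r=1,\dots,n$, the word $z_{r-1}$ ends with $b_{l_r}$ and the word $z_r$ begins with $y_{l_r}$.

Take a non-trivial $\sigma\in Sym(n)$. Let $r$ be the least number moved by $\sigma$, and put $q=\sigma(r)>r$. In the word $z_0z_{\sigma(1)}\cdots z_{\sigma(n)}$, the letter $b_{l_r}$ is directly followed by $y_{l_q}$. By (b), we can replace $b_{l_r}y_{l_q}$ by a sum of terms $b_is_i$, with $i\leq t$, $i\neq l_r$ and $s_i\in S$. The product corresponding to the term $b_is_i$ also contains the original occurrence of $b_i$, so it vanishes, as $b_iS^1b_i=0$. Thus $z_0z_{\sigma(1)}\cdots z_{\sigma(n)}=0$ for every non-trivial $\sigma$. Remark \ref{identities}(1) now yields $w_t=0$, contrary to (a). \hfill $\square$\\

Next, we iterate the lemma.

\begin{proposition}\label{coding}
Let $S$ be a nil ring of finite nilexponent such that:
\begin{enumerate}
\item[(i)] there are $s_1,s_2,\ldots\in S$ with $s_1\cdots s_k\neq 0$ for all $k$;
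\item[(ii)] a countable system of polynomial equations over $S$ has a solution in $S$ whenever all its finite subsystems do.
\end{enumerate}
Then $S$ realizes $2^{\aleph_0}$ different $5$-types.
\end{proposition}
{\em Proof.} Let $I_0$ be the set of those $a\in S$ such that for every sequence $r_1,r_2,\dots$ in $S$ there is $k$ with $ar_1\cdots r_k=0$. Directly from this definition, $I_0$ is an ideal, and $aS\subseteq I_0$ implies $a\in I_0$. By (i), $s_1\notin I_0$. So $S/I_0$ is faithful.

Applying Lemma \ref{pairing} successively to $S/I_0,S/I_1,\dots$, we find ideals $I_0\subseteq I_1\subseteq\dots$ with faithful quotients, and elements $u_j,u_j'\in S$, such that
\begin{equation}\tag{$*$}
u_jv+u_j'v'\in I_j\ \Longrightarrow\ v,v'\in I_{j+1}
\end{equation}
for all $j<\omega$ and $v,v'\in S$. Choose $c_j\in S\setminus I_{j+1}$.

For $5$-tuples of variables $\overline{x},\overline{y}$ and a single variable $z$, let $\theta(\overline{x},\overline{y},z)$ be the conjunction of the equations
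$$x_3=x_1y_1+x_2y_2,\qquad x_4=x_1y_3+x_2y_4,\qquad x_5=x_1y_5+x_2z.$$
For $j<\omega$, let $\varphi_j(\overline{x}_0)$ be the formula
$$\exists\overline{x}_1\dots\exists\overline{x}_{j+1}\,\exists z_0\dots\exists z_j\ \Big(z_j=0\wedge\bigwedge_{i\leq j}\theta(\overline{x}_i,\overline{x}_{i+1},z_i)\Big).$$
It is enough to find, for any given $Z\subseteq\omega$, a tuple which satisfies $\varphi_j$ exactly when $j\in Z$.

Put $d_j=0$ for $j\in Z$, and $d_j=c_j$ for $j\notin Z$. We look for tuples $\overline{a}_j=(a_{j,1},\dots,a_{j,5})$ such that
$$a_{j,1}=u_j,\qquad a_{j,2}=u_j',\qquad \theta(\overline{a}_j,\overline{a}_{j+1},d_j)\qquad(j<\omega).$$
The conditions with $j<k$ can be met by taking any $\overline{a}_k$ and then reading them as definitions of $\overline{a}_{k-1},\dots,\overline{a}_0$. So, by (ii), the whole system has a solution, which we fix. Clearly, $\varphi_j(\overline{a}_0)$ holds for $j\in Z$.

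Conversely, suppose that $\varphi_j(\overline{a}_0)$ holds, with witnesses $\overline{x}_1,\dots,\overline{x}_{j+1}$ and $z_0,\dots,z_j$. Put $\overline{x}_0=\overline{a}_0$. Let $i\leq j$, and assume that $\overline{x}_i\equiv\overline{a}_i$ modulo $I_i$. Comparing the first equations of $\theta(\overline{x}_i,\overline{x}_{i+1},z_i)$ and $\theta(\overline{a}_i,\overline{a}_{i+1},d_i)$, we get
$$u_i(x_{i+1,1}-a_{i+1,1})+u_i'(x_{i+1,2}-a_{i+1,2})\in I_i.$$
By $(*)$, both differences belong to $I_{i+1}$. Treating the other two equations in the same way, we obtain $\overline{x}_{i+1}\equiv\overline{a}_{i+1}$ and $z_i\equiv d_i$ modulo $I_{i+1}$. By induction, $d_j\equiv z_j=0$ modulo $I_{j+1}$. Hence $d_j\neq c_j$, and so $j\in Z$. \hfill $\square$\\

\noindent
{\em Proof of Theorem \ref{thm1}.} By Fact \ref{DK}, $S:=J(R)$ is a profinite nil ring of finite nilexponent. It satisfies condition (ii) of Proposition \ref{coding}, since polynomial equations define closed subsets of the compact space $S^{\times\omega}$. By the assumption on orbits, $S$ realizes fewer than $2^{\aleph_0}$ $5$-types, so condition (i) fails. This means that the closed sets
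$$\{(s_i)\in S^{\times\omega}: s_1\cdots s_k=0\},\qquad k\geq 1,$$
cover $S^{\times\omega}$. One of them has non-empty interior, by the Baire category theorem. So there are $a_1,\dots,a_k\in S$ and an open ideal $I$ of $S$ such that
$$(a_1+x_1)\cdots(a_k+x_k)=0\quad\mbox{for all }x_1,\dots,x_k\in I.$$
Subtracting the instance with $x_1=0$ removes $a_1$. Doing the same in the other variables, we get $I^k=0$. The ring $S/I$ is finite and nil, hence nilpotent. Therefore $S$ is nilpotent. The last assertion of the theorem follows by Fact \ref{DK}(1). \hfill $\square$\\

\noindent
{\em Proof of Theorem \ref{thm2}.} As the radical is $\emptyset$-definable, we can assume that $R$ is $\aleph_1$-saturated.

We first check that $J(R)$ is nil (for small theories, this is in \cite{Mi}). Suppose that $x\in J(R)$ is not nilpotent. For $Z\subseteq\{1,2,\dots\}$, put $s_{Z,k}=\sum_{i\in Z,\,i\leq k}x^{2i}$. The conditions
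$$y-s_{Z,k}\in x^{2k+1}R\qquad(k\geq 1)$$
are finitely satisfiable, because $s_{Z,l}$ satisfies those with $k\leq l$. Suppose that $Z$ and $Z'$ first differ at $k$, and some $y$ satisfies the conditions for both. Then $x^{2k}\in x^{2k+1}R$, so $x^{2k}=0$ by Remark \ref{cancel}, which is false. Hence there are $2^{\aleph_0}$ types of pairs $(x,y)$, contrary to the assumption.

By saturation, $J(R)$ has finite nilexponent and satisfies condition (ii) of Proposition \ref{coding}. If it were not nilpotent, saturation would also give condition (i), and so there would be $2^{\aleph_0}$ $5$-types. \hfill $\square$\\

Combining Theorem \ref{thm1} with Fact \ref{DK}(4), applied to $R/J(R)$, and with Fact \ref{KW}(1), we obtain the following description.

\begin{corollary}\label{structure}
Every small compact $G$-ring has a closed nilpotent ideal whose quotient is a product of countably many complete matrix rings over finite fields, of bounded cardinality. Every small profinite ring has an open nilpotent ideal.
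\end{corollary}

Theorem \ref{thm1} also shows that the free commutative profinite nil ring of \cite[Example 3.7]{DK} is not small under any group of automorphisms. This case was explicitly left open there.\\

We now turn to Theorem \ref{thm3}. Fix a prime $p$. By a \emph{triangular algebra of height $c$} we mean a unital $\F$-algebra $B$ with distinguished non-zero orthogonal idempotents $e_0,\dots,e_c$ of sum $1$, such that $e_aBe_a=\F e_a$ for all $a$, and $e_aBe_b=0$ for $a>b$. The ideal
$$B^+=\bigoplus_{a<b}e_aBe_b$$
satisfies $(B^+)^{c+1}=0$. By convention, subalgebras contain all the $e_a$, automorphisms fix them, and derivations vanish on them. Here, a derivation into a bimodule is a linear map $d$ with $d(xy)=xd(y)+d(x)y$. All modules are unital.

We consider sequences $(B_j)_{j<\omega}$ of finite triangular algebras of height $c$ such that
$$B_{j+1}=B_j\oplus M_j,$$
where $B_j$ is a subalgebra of $B_{j+1}$, and $M_j\subseteq B_{j+1}^+$ is an ideal with $M_j^2=0$. The projections $B_{j+1}\to B_j$ form an inverse system. We denote its limit by $B$, and the canonical maps by $\pi_j:B\to B_j$. The inclusions $B_j\subseteq B_{j+1}\subseteq\dots$ identify $B_j$ with a subalgebra of $B$ on which $\pi_j$ is the identity.

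\begin{definition}\label{tower}
Such a sequence is a tower of height $c$ if the following hold.
\begin{enumerate}
\item[(T1)] Each $M_j$ is projective as a right $B_j$-module, and $e_{a-1}M_je_a\neq 0$ for $1\leq a\leq c$.
\item[(T2)] Each automorphism of $B_j$ extends to an automorphism of $B_{j+1}$ preserving $M_j$.
\item[(T3)] Each finite subset of $B$ is contained in a finite subalgebra $A$ such that, for all sufficiently large $j$, every derivation $\pi_j(A)\to M_j$ extends to a derivation $B_j\to M_j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{small}
For any tower, $B^+=\varprojlim B_j^+$ is a small profinite ring with respect to the group of all automorphisms respecting this inverse system.
\end{lemma}
{\em Proof.} The set $\bigcup_jB_j^+$ is countable, so it suffices to show that the orbit of each finite tuple from $B^+$ contains a tuple from this set. Take $A$ as in (T3) containing the given tuple. Choose $i$ such that, for all $j\geq i$, the map $\pi_j$ is injective on $A$ and the extension property from (T3) holds.

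We construct automorphisms $g_j$ of $B_j$, for $j\geq i$, such that $g_{j+1}$ preserves $M_j$ and induces $g_j$ on $B_{j+1}/M_j=B_j$, and
$$g_j(\pi_i(x))=\pi_j(x)\quad\mbox{for all }x\in A.$$
Let $g_i$ be the identity, and suppose that $g_j$ is given. Since $\pi_j$ is injective on $A$, the formula $\pi_{j+1}(x)=\pi_j(x)+d(\pi_j(x))$ defines a map $d:\pi_j(A)\to M_j$. It is a derivation, because $M_j^2=0$. Extend it to a derivation $d:B_j\to M_j$. Then
$$\gamma(x+m)=x+d(x)+m\qquad(x\in B_j,\ m\in M_j)$$
is an automorphism of $B_{j+1}$ inducing the identity on $B_{j+1}/M_j$. If $\widehat{g}_j$ is an extension of $g_j$ provided by (T2), then $g_{j+1}:=\gamma\circ\widehat{g}_j$ is as required.

The limit $g$ of the $g_j$ is an automorphism of $B$. It preserves $\ker\pi_j$ for $j\geq i$ by construction, and for $j<i$ because $g_i$ is the identity. It also preserves $B^+$, and $g(\pi_i(x))=x$ for $x\in A$. So our tuple lies in the orbit of its image in $B_i^+$. \hfill $\square$

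\begin{lemma}\label{products}
For any tower of height $c$ and any $i<\omega$, there are elements $x_a\in e_{a-1}Be_a\cap\ker\pi_i$, for $a=1,\dots,c$, with $x_1\cdots x_c\neq 0$.
\end{lemma}
{\em Proof.} We first note that $mz\neq 0$ whenever $0\neq m\in e_{a-1}M_je_a$ and $0\neq z\in e_aB_j$. By (T1), the right module $e_{a-1}M_j$ is projective. So it is a direct sum of copies of the indecomposable projective modules $e_bB_j$. Only indices $b\geq a$ occur, since $e_{a-1}M_je_b=0$ for $b<a$. We have $m=me_a$, and $e_bB_je_a=0$ for $b>a$. Therefore $m$ has a component $\lambda e_a$, with $0\neq\lambda\in\F$, in some copy of $e_aB_j$. The corresponding component of $mz$ is $\lambda z\neq 0$.

Now use (T1) to choose any non-zero $x_a\in e_{a-1}M_{i+c-a}e_a$. These elements lie in $\ker\pi_i$. For $a<c$, we have $x_{a+1}\cdots x_c\in e_aB_{i+c-a}$. So $x_a\cdots x_c\neq 0$, by downward induction on $a$. \hfill $\square$

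\begin{proposition}\label{existence}
There are towers of every height.
\end{proposition}
{\em Proof.} For height $0$, take $B_j=\F$ and $M_j=0$. Given a tower $(B_j)$ of height $c$, we build one of height $c+1$ by adding a last column.

We define finite left $B_j$-modules $N_j$ recursively, starting with $N_0=0$. Given $N_j$, put
$$T_j=M_j\otimes_{B_j}N_j,\qquad E_j=\Hom_{\F}(B_j,T_j\oplus\F),$$
and let $B_j$ act on $E_j$ by $(x\phi)(y)=\phi(yx)$. The left module $E_j$ is injective, as $\Hom_{B_j}(-,E_j)\cong\Hom_{\F}(-,T_j\oplus\F)$. The map $\iota:T_j\to E_j$ given by $\iota(t)(y)=yt$ is an embedding of left $B_j$-modules. Let $N_{j+1}=N_j\oplus E_j$, with the action
$$(x+m)(n+\phi)=xn+x\phi+\iota(m\otimes n)$$
for $x\in B_j$, $m\in M_j$, $n\in N_j$ and $\phi\in E_j$. This is a $B_{j+1}$-module, because $\iota(xm\otimes n)=x\iota(m\otimes n)$ and $mx\otimes n=m\otimes xn$. Note that $M_jE_j=0$.

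Let $N=\varprojlim N_j$. This is a left $B$-module, and we denote its projections by $\pi_j$ as well. Put
$$B_j'=\begin{pmatrix}B_j&N_j\\0&\F\end{pmatrix},\qquad
M_j'=\begin{pmatrix}M_j&E_j\\0&0\end{pmatrix},\qquad
B'=\begin{pmatrix}B&N\\0&\F\end{pmatrix},$$
and let $e_{c+1}$ be the unit of the lower right corner. Then $B_{j+1}'=B_j'\oplus M_j'$, the ideal $M_j'$ has square zero, and $B'=\varprojlim B_j'$. We check the three conditions for $(B_j')$.

\begin{claim1}\label{t1}
Condition (T1) holds.
\end{claim1}
{\em Proof of Claim \ref{t1}.} Let $C$ be a vector space complement of $\iota(T_j)$ in $E_j$. As a right $B_j'$-module, $M_j'$ is the direct sum of $M_j\oplus\iota(T_j)$ and $C$. The first summand is isomorphic to $M_j\otimes_{B_j}P$, where $P=(1-e_{c+1})B_j'=B_j\oplus N_j$. Since $M_j$ is projective over $B_j$, this is a direct summand of a finite power of $P$, so it is projective. The second summand is a direct sum of copies of $e_{c+1}B_j'$, so it is projective too. Finally, $e_cM_j'e_{c+1}=e_cE_j\neq 0$, since $e_c\phi\neq 0$ whenever $\phi(e_c)\neq 0$. \hfill $\square$

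\begin{claim1}\label{t2}
Condition (T2) holds.
\end{claim1}
{\em Proof of Claim \ref{t2}.} An automorphism of $B_j'$ is a pair $(g,h)$, where $g$ is an automorphism of $B_j$ and $h$ is a linear bijection of $N_j$ with $h(xn)=g(x)h(n)$. Extend $g$ to $B_{j+1}$, using (T2) for the given tower. Let $\tau$ be the linear bijection of $T_j\oplus\F$ which sends $m\otimes n$ to $g(m)\otimes h(n)$ and fixes $\F$ pointwise. Extend $h$ to $N_{j+1}$ by putting $h(\phi)=\tau\circ\phi\circ g^{-1}$ for $\phi\in E_j$. Evaluating at $y\in B_j$, we see that $h(x\phi)=g(x)h(\phi)$ and $h(\iota(t))=\iota(\tau(t))$ for $x\in B_j$ and $t\in T_j$. So the extended pair is an automorphism of $B_{j+1}'$, and it preserves $M_j'$. \hfill $\square$\\

To prove (T3), consider a finite subset of $B'$. Let $F$ be the set of its entries in $B$, and let $n_1,\dots,n_r$ be its entries in $N$. Define the left $B_j$-module of relations
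$$K_j=\Big\{(x_1,\dots,x_r)\in B_j^{\times r}:\sum_i x_i\pi_j(n_i)=0\Big\}.$$
The main point is that one finite set generates almost all of these modules.

\begin{claim1}\label{relations}
There is a finite $\Sigma\subseteq B^{\times r}$ such that $\pi_j(\Sigma)$ generates the $B_j$-module $K_j$ for all sufficiently large $j$.
\end{claim1}
{\em Proof of Claim \ref{relations}.} Below, products of sets stand for their additive spans. The projection maps $K_{j+1}$ into $K_j$. As $\iota$ is one-to-one, the kernel of this map consists of those $(m_1,\dots,m_r)\in M_j^{\times r}$ for which $\sum_i m_i\otimes\pi_j(n_i)=0$ in $T_j$. Since $M_j$ is projective, the sequence $K_j\to B_j^{\times r}\to N_j$ remains exact after tensoring with $M_j$. Therefore
\begin{equation}\tag{$**$}
\ker(K_{j+1}\to K_j)=M_jK_j.
\end{equation}

We show, by downward induction on $a\in\{0,\dots,c\}$, that $e_aK_{j+1}\to e_aK_j$ is onto for all large $j$. Assume that $j$ is so large that $e_bK_{j+1}\to e_bK_j$ is onto for every $b>a$. Put
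$$L_j=e_aB_j^+K_j=\sum_{b>a}(e_aB_je_b)(e_bK_j).$$
Then $L_{j+1}$ maps onto $L_j$. Moreover, since $M_j^2=0$,
$$e_aM_jK_j=\sum_{b>a}(e_aM_je_b)(e_bK_j)=\sum_{b>a}(e_aM_je_b)(e_bK_{j+1})\subseteq L_{j+1}.$$
Together with $(**)$, these two facts show that the induced map
$$e_aK_{j+1}/L_{j+1}\to e_aK_j/L_j$$
is one-to-one. These spaces are finite, so the map is bijective for all large $j$. For such $j$, the map $e_aK_{j+1}\to e_aK_j$ is onto, which completes the induction.

Thus there is $j_0$ such that $K_{j+1}\to K_j$ is onto for all $j\geq j_0$. Lifting each element of $K_{j_0}$ step by step, we get a finite $\Sigma\subseteq B^{\times r}$ with $\pi_{j_0}(\Sigma)=K_{j_0}$ and $\pi_j(\Sigma)\subseteq K_j$ for $j\geq j_0$. Suppose that $j\geq j_0$ and $\pi_j(\Sigma)$ generates $K_j$. Then the submodule generated by $\pi_{j+1}(\Sigma)$ maps onto $K_j$, and it contains $M_j\pi_{j+1}(\Sigma)=M_j\pi_j(\Sigma)=M_jK_j$. By $(**)$, it equals $K_{j+1}$. \hfill $\square$

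\begin{claim1}\label{t3}
Condition (T3) holds.
\end{claim1}
{\em Proof of Claim \ref{t3}.} Let $A$ be a finite subalgebra of $B$, as in (T3) for the given tower, which contains $F$ and all coordinates of the tuples from $\Sigma$. Put
$$Y=An_1+\dots+An_r,\qquad A'=\begin{pmatrix}A&Y\\0&\F\end{pmatrix}.$$
Then $A'$ is a finite subalgebra of $B'$ containing our finite set. Let $j$ be large enough both for Claim \ref{relations} and for the extension property of $A$.

Since derivations vanish on $e_{c+1}$, a derivation $\pi_j(A')\to M_j'$ is the same thing as a derivation $d:\pi_j(A)\to M_j$ together with a linear map $f:\pi_j(Y)\to E_j$ such that
\begin{equation}\tag{$\dagger$}
f(xn)=xf(n)+\iota(d(x)\otimes n)
\end{equation}
for $x\in\pi_j(A)$ and $n\in\pi_j(Y)$. Derivations $B_j'\to M_j'$ are described in the same way. Given $(d,f)$, extend $d$ to a derivation $B_j\to M_j$. It remains to extend $f$ to $N_j$ so that $(\dagger)$ holds for all $x\in B_j$ and $n\in N_j$.

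Let $\widetilde{N}$ be $N_{j+1}$, regarded as a $B_j$-module through the homomorphism $x\mapsto x+d(x)$. As $M_jE_j=0$, we have an exact sequence of $B_j$-modules
$$0\to E_j\to\widetilde{N}\to N_j\to 0,$$
in which $E_j$ and $N_j$ carry their original structures. Equation $(\dagger)$ says precisely that the map $s:\pi_j(Y)\to\widetilde{N}$ given by $s(n)=n+f(n)$ is $\pi_j(A)$-linear. Hence the elements $s(\pi_j(n_i))$ satisfy the relations from $\pi_j(\Sigma)$, whose coefficients lie in $\pi_j(A)$. By Claim \ref{relations}, they satisfy all the relations from $K_j$. So $s$ extends to a $B_j$-linear map from $W:=\sum_iB_j\pi_j(n_i)$ to $\widetilde{N}$, which lifts the inclusion $W\subseteq N_j$.

Since $E_j$ is injective, the exact sequence has a $B_j$-linear section $s_0:N_j\to\widetilde{N}$. For the same reason, $s-s_0:W\to E_j$ extends to a $B_j$-linear map $s_1:N_j\to E_j$. Then $s_0+s_1$ is a $B_j$-linear section extending $s$. Writing it as $n\mapsto n+f(n)$, we obtain the required extension of $f$. \hfill $\square$\\

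So $(B_j')$ is a tower of height $c+1$, and the proposition is proved. \hfill $\square$\\

\noindent
{\em Proof of Theorem \ref{thm3}.} (1) Take a tower of height $c$, and let $R=B^+$. Then $R^{c+1}=0$, and $R$ is small by Lemma \ref{small}. An open subring $I$ contains $\ker\pi_i$ for some $i$, so $I^c\neq 0$ by Lemma \ref{products}.\\
(2) Let $H=1+R=\varprojlim(1+B_j^+)$. This is a pro-$p$ group, nilpotent of class at most $c$. Through the bijection $x\mapsto 1+x$, the automorphisms of $R$ respecting the inverse system become automorphisms of $H$ respecting the inverse system. So $H$ is small.

An open subgroup of $H$ contains $1+\ker\pi_i$ for some $i$. Hence it contains $1+x_1,\dots,1+x_c$, where the $x_a$ are given by Lemma \ref{products}. For $2\leq a\leq c$, the elements $x=x_1\cdots x_{a-1}\in e_0Be_{a-1}$ and $y=x_a\in e_{a-1}Be_a$ satisfy $x^2=y^2=yx=0$. Therefore
$$[1+x,1+y]=(1+x)(1+y)(1-x)(1-y)=1+xy.$$
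It follows that $[1+x_1,\dots,1+x_c]=1+x_1\cdots x_c\neq 1$, so the subgroup has class exactly $c$. If $p>c$, then $(1+x)^p=1+x^p=1$ for all $x\in R$. \hfill $\square$

\section{Remarks on Conjectures \ref{null} and \ref{abelian}}\label{remarks}

The rings constructed above are non-commutative for $c\geq 2$. However, assuming commutativity does not save Conjecture \ref{null}.

\begin{corollary}
For every prime $p$, there is a commutative small profinite ring of characteristic $p$ with no open ideal of square zero.
\end{corollary}
{\em Proof.} Take $R=B^+$ for a tower of height $2$, with the new multiplication $x\circ y=xy+yx$. It is commutative, and it is associative because all products of three elements vanish. The automorphisms of $R$ preserve $\circ$, so the new ring is small. For $x_1,x_2$ as in Lemma \ref{products}, we have $x_2x_1=0$, and so $x_1\circ x_2=x_1x_2\neq 0$. \hfill $\square$\\

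Conjecture \ref{abelian} is known to hold for $m$-normal groups \cite{Ne} (see also \cite[Section 3]{Kr2}) and for $m$-stable groups \cite{Wa}. Consequently, for $c\geq 2$, the groups from Theorem \ref{thm3}(2) are neither $m$-normal nor $m$-stable. On the positive side, Theorem \ref{thm1} supplies the hypothesis of Fact \ref{KW}(2), which gives the following.

\begin{corollary}\label{soluble}
Every soluble small profinite group has an open nilpotent subgroup.
\end{corollary}

By Theorem \ref{thm3}(2), the class of this subgroup cannot be bounded by an absolute constant. We do not know whether solubility is needed, so the following weakening of Conjecture \ref{abelian} remains open.

\begin{question}
Does every small profinite group have an open nilpotent subgroup?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ch1} G. Cherlin, {\em On $\aleph_0$-categorical nilrings}, Algebra Universalis 10 (1980), 27--30.

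\bibitem{Ch2} G. Cherlin, {\em On $\aleph_0$-categorical nilrings. II}, J. Symbolic Logic 45 (1980), 291--301.

\bibitem{dE} C. d'Elb\'ee, {\em Wilson conjecture for omega-categorical Lie algebras, the case 3-Engel characteristic 5}, arXiv:2411.00669.

\bibitem{dDT} C. d'Elb\'ee, Y. Davoust, J. Tindzogho Ntsiri, {\em A Dubnov-Ivanov-Nagata-Higman Theorem for NIP nilrings}, arXiv:2610.03845.

\bibitem{DK} J. Dobrowolski, K. Krupi\'nski, {\em Locally finite profinite rings}, J. Algebra 401 (2014), 161--178. Numbering as in arXiv:1306.5970.

\bibitem{Kr1} K. Krupi\'nski, {\em Some model theory of Polish structures}, Trans. Amer. Math. Soc. 362 (2010), 3499--3533.

\bibitem{Kr2} K. Krupi\'nski, {\em On relationships between algebraic properties of groups and rings in some model-theoretic contexts}, J. Symbolic Logic 76 (2011), 1403--1417.

\bibitem{KW} K. Krupi\'nski, F. O. Wagner, {\em Small profinite groups and rings}, J. Algebra 306 (2006), 494--506.

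\bibitem{Mi} C. Milliet, {\em Fields and rings with few types}, arXiv:1104.0288.

\bibitem{Ne} L. Newelski, {\em Small profinite groups}, J. Symbolic Logic 66 (2001), 859--872.

\bibitem{Po} E. C. Posner, {\em Prime rings satisfying a polynomial identity}, Proc. Amer. Math. Soc. 11 (1960), 180--183.

\bibitem{Ur} M. I. Ursul, {\em Compact nilrings}, Mat. Zametki 36 (1984), 839--845.

\bibitem{Wa} F. O. Wagner, {\em Small profinite $m$-stable groups}, Fund. Math. 176 (2003), 181--191.

\end{thebibliography}

\end{document}
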